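# Short proofs of the commutant theorem for divided differences and of the q-Klyachko genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz, Goldin and Knutson proved that the operators on Schubert symbols commuting with all divided differences are exactly the "martial" operators. We reduce this theorem to one observation: only constants are killed by every divided difference. Their paper also proves a rectification theorem for the comaj statistic, by quoting the q-Klyachko genus of Nadeau and Tewari. We give a direct inductive proof of that input from the Leibniz rule, valid in all Lie types.

## 1. The main theorem and earlier work

Let $W$ be a Coxeter group with simple reflections $r_i$ $(i\in I)$ and length function $\ell$. The set $I$ may be infinite. This includes the Weyl groups of all the Dynkin diagrams in [GGK], in particular $A_{\mathbb Z_+}$ and $A_{\mathbb Z}$.

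Let $H$ be the free abelian group on the Schubert symbols $S_w$, $w\in W$. An *operator* is an additive map $H\to H$. The divided difference operators and the martial operators are

$$
\partial_iS_w=\begin{cases}S_{wr_i}&\text{if }\ell(wr_i)<\ell(w),\\0&\text{otherwise,}\end{cases}
\qquad
m_iS_w=\begin{cases}S_{r_iw}&\text{if }\ell(r_iw)<\ell(w),\\0&\text{otherwise.}\end{cases}
$$

We call the multiples of $S_e$ *constants*. The *constant term* of $h\in H$ is its coefficient of $S_e$.

Let $N$ be the ring of possibly infinite integer combinations $c=\sum_u c_ud_u$, where $d_ud_v=d_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and $d_ud_v=0$ otherwise. The product makes sense because each element of $W$ has only finitely many length-additive factorizations.

For a reduced expression $u=r_{i_1}\cdots r_{i_k}$, put

$$m_u=m_{i_1}\cdots m_{i_k},\qquad \partial_u=\partial_{i_k}\cdots\partial_{i_1}.$$

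For $c\in N$, put $m_c=\sum_u c_um_u$ and $\partial_c=\sum_u c_u\partial_u$.

**Theorem 1** ([GGK, Theorem 2]).

(a) *The maps $c\mapsto m_c$ and $c\mapsto\partial_c$ are well-defined, commuting actions of $N$ and $N^{\mathrm{op}}$ on $H$.*

(b) *Every operator commuting with all $\partial_i$ equals $m_c$ for a unique $c\in N$. Every operator commuting with all $m_i$ equals $\partial_c$ for a unique $c\in N$.*

### The known proof

The only proof of the general statement that I know of is the one in [GGK]. It takes (a) as evident and proves (b) by comparing all matrix entries of two operators, in four steps:

1. Every coefficient of $h\in H$ is expressed as the constant term of an iterated divided difference of $h$.
2. A formula is stated for the constant term of $m_\pi\partial_\rho S_\sigma$, for all $\pi,\rho,\sigma\in W$.
3. The general matrix entry of the given operator is computed.
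4. The general matrix entry of a candidate $m_c$ is computed and found to agree.

Earlier, Hamaker, Pechenik, Speyer and Weigandt [HPSW] treated the particular operator $\sum_i d/dx_i$. They evaluated it at the longest element of a finite symmetric group and descended by divided differences.

### What is new

The proof in Section 2 needs none of these four steps. For (b), it looks only at constant terms and applies only one $\partial_i$ at a time. The candidate $c$ is the same as in [GGK], as it must be. The vanishing principle behind the argument is the familiar one that characterizes Schubert polynomials by their divided differences and constant terms (see, for example, [LLS, §2]). We prove it where it is used, and we also prove (a).

The original proof of Theorem 1 is already short, so the gain there is the removal of its calculations. Section 3, which is independent of Section 2, removes a substantial external input from the other half of [GGK].

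## 2. Proof of Theorem 1

**(a)** Multiplication by a simple reflection lowers length by at most one. So any product of $k$ of the operators $m_i,\partial_j$ acts by

$$
S_w\longmapsto\begin{cases}S_{uwv}&\text{if }\ell(uwv)=\ell(w)-k,\\0&\text{otherwise,}\end{cases}\tag{1}
$$

where $u$ and $v$ are the products of the reflections applied on the left and on the right. The product therefore depends only on $(u,v,k)$, and it is zero if $k>\ell(u)+\ell(v)$.

Hence $m_u$ and $\partial_v$ are well defined and commute, and non-reduced words give zero. This gives the multiplication rules of $N$ and $N^{\mathrm{op}}$. Infinite sums act because $m_uS_w\ne0$ requires the factorization $w=u^{-1}\cdot uw$ to be length-additive, and similarly for $\partial_v$.

**(b)** *An element killed by every $\partial_i$ is constant.* Indeed, each $S_w$ with $w\neq e$ survives some $\partial_i$, and $\partial_i$ sends distinct surviving symbols to distinct symbols.

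Let $C$ commute with all $\partial_i$. The constant term of $m_cS_w$ is $c_{w^{-1}}$. So there is exactly one $c\in N$ for which all values of $E=C-m_c$ have constant term zero.

Suppose that $E\neq0$, and take a shortest $w$ with $ES_w\ne0$. Then

$$\partial_iES_w=E\,\partial_iS_w=0\qquad\text{for all } i.$$

So $ES_w$ is a nonzero constant with constant term zero, which is absurd. Thus $C=m_c$.

The second assertion follows by conjugating with $S_w\mapsto S_{w^{-1}}$, which exchanges $m_u$ and $\partial_{u^{-1}}$. ∎

**Remark.** The authors of [GGK] note that they know no significance of the commutant again being $N$. Here is an explanation. Write $\varepsilon$ for the constant term. The map $c\mapsto\varepsilon m_c$ is the standard identification of $N$ with $\operatorname{Hom}(H,\mathbb Z)$. Since $\varepsilon\partial_i=\varepsilon m_i$, we have

$$(\varepsilon m_c)\,\partial_i=\varepsilon m_{d_{r_i}c},\qquad (\varepsilon m_c)\,m_i=\varepsilon m_{c\,d_{r_i}}.$$

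So the two actions are the transposes of left and right multiplication on $N$. In any ring with identity, the left and right multiplications are each other's commutants.

## 3. The q-Klyachko genus from the Leibniz rule

The rectification theorems [GGK, Theorems 6 and 8] rest on the fact that certain sums over reduced words define ring homomorphisms on $H$.

For $q=1$ this is due to Klyachko [K], whose inductive proof is reproduced in [NT1, §8]. For general $q$, in type A, it is due to Nadeau and Tewari [NT2, Theorem 1.4]. They remark that Klyachko's induction does not mix well with the comaj statistic. Instead they adapt the nilCoxeter algebra argument of Fomin and Stanley [FS], using a Yang–Baxter relation. A special case, the q-Macdonald identity of [FS], also has a bijective proof [BHY].

We show that a direct induction does work, provided that one also computes comaj with an extra letter appended to each word. The argument applies in all types. I have not seen the all-type statement for $q\ne1$ elsewhere.

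### Setting

Let $W$ be the Weyl group of a Dynkin diagram in which each vertex has finitely many neighbours. Write $A_{jk}=\langle\alpha_k,\alpha_j^\vee\rangle$ for the Cartan integers, and fix a total order on $I$.

Now $H$ is the cohomology ring of the flag variety. It is commutative and graded, with $S_e=1$ and $\deg S_w=\ell(w)$. The only other property of its product needed for Theorem 2 is the classical Leibniz rule

$$
\partial_k(fg)=(\partial_kf)\,g+f\,(\partial_kg)-\alpha_k\,(\partial_kf)(\partial_kg),
\qquad \alpha_k=\sum_jA_{jk}S_{r_j}.\tag{2}
$$

See [BGG] for finite type and [KK] for Kac–Moody type. For $A_{\mathbb Z_+}$ and $A_{\mathbb Z}$, the $S_w$ are the ordinary and back stable Schubert polynomials [LLS]. In those cases $\alpha_k=x_k-x_{k+1}$, and (2) is immediate from $\partial_kf=(f-r_kf)/(x_k-x_{k+1})$.

Let $R$ be a commutative ring and let $q\in R$. Assume that $[n]=1+q+\dots+q^{n-1}$ is invertible for all $n\ge1$. Put $[0]=0$ and $[n]!=[1]\cdots[n]$.

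Let $RW(w)$ be the set of reduced words of $w$. Given elements $y_i\in R$ and any word $a=a_1\cdots a_n$, put

$$y_a=y_{a_1}\cdots y_{a_n},\qquad \operatorname{comaj}(a)=\sum_{p:\ a_p<a_{p+1}}p.$$

**Theorem 2.** *Suppose that for every $k\in I$,*

$$
y_k\Big((1+q)y_k+q\sum_{j<k}A_{jk}y_j+\sum_{j>k}A_{jk}y_j\Big)=0.\tag{3}
$$

*Then the additive map $\gamma:H\to R$ defined by*

$$
\gamma(S_w)=\frac1{[\ell(w)]!}\sum_{a\in RW(w)}q^{\operatorname{comaj}(a)}y_a
$$

*is a ring homomorphism.*

In type A with the usual order, (3) is the q-Klyachko relation $(1+q)y_k^2=qy_ky_{k-1}+y_ky_{k+1}$ of [NT2].

**Proof.** For $k\in I$, let $ak$ denote the word $a$ followed by the letter $k$. It need not be reduced. Define additive maps $\gamma_k,T_k:H\to R$ by

$$
\gamma_k(S_w)=\frac1{[\ell(w)]!}\sum_{a\in RW(w)}q^{\operatorname{comaj}(ak)}y_a,
\qquad T_k(h)=y_k\,\gamma_k(\partial_kh).
$$

For each $h$, only finitely many $T_k(h)$ are nonzero.

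If $\ell(w)=n\geq1$, then $T_k(S_w)/[n]$ is exactly the contribution to $\gamma(S_w)$ of the words ending in $k$. Appending $j$ to such a word increases comaj by $n$ if $k<j$, and by $0$ otherwise. Since $q^n-1=(q-1)[n]$, every homogeneous $h$ of degree $n$ satisfies

$$
[n]\,\gamma(h)=\sum_kT_k(h),\tag{4}
$$

$$
\gamma_j(h)=\gamma(h)+(q-1)\sum_{k<j}T_k(h).\tag{5}
$$

Next, $\gamma_k(S_{r_j})$ equals $qy_j$ if $j<k$, and $y_j$ otherwise. As $A_{kk}=2$, hypothesis (3) says precisely that

$$
y_k\,\gamma_k(\alpha_k)=(1-q)\,y_k^2.\tag{6}
$$

We now show that $\gamma$ and all the $\gamma_k$ are multiplicative on homogeneous $f,g$ of degrees $s,t$, by induction on $n=s+t$. All these maps send $1$ to $1$, so we may assume $s,t\geq1$.

Apply $y_k\gamma_k$ to (2). Every term has degree $n-1$, so the induction hypothesis and (6) give

$$
T_k(fg)=T_k(f)\,\gamma_k(g)+\gamma_k(f)\,T_k(g)+(q-1)\,T_k(f)\,T_k(g).
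$$

Let $J$ be either $I$ or a set $\{k:k<j\}$, and put $T_J=\sum_{k\in J}T_k$. Substitute (5) for $\gamma_k(f)$ and $\gamma_k(g)$, and sum over $k\in J$. Each product $(q-1)T_i(f)T_{i'}(g)$ with $i,i'\in J$ occurs exactly once. It comes from the first, second or third term according as $i>i'$, $i<i'$ or $i=i'$. Thus

$$
T_J(fg)=T_J(f)\,\gamma(g)+\gamma(f)\,T_J(g)+(q-1)\,T_J(f)\,T_J(g).\tag{7}
$$

Take $J=I$. By (4),

$$
[n]\,\gamma(fg)=\big([s]+[t]+(q-1)[s][t]\big)\gamma(f)\gamma(g)=[n]\,\gamma(f)\gamma(g).
$$

Hence $\gamma(fg)=\gamma(f)\gamma(g)$.

Now take $J=\{k:k<j\}$. By (5), (7) and the equality just proved,

$$
\gamma_j(fg)=\big(\gamma(f)+(q-1)T_J(f)\big)\big(\gamma(g)+(q-1)T_J(g)\big)=\gamma_j(f)\,\gamma_j(g).
$$

This completes the induction. ∎

At $q=1$, every $\gamma_k$ equals $\gamma$, and the argument becomes an induction on the last letter in the spirit of Klyachko's. Related last-letter recursions are used in [NST] to expand Schubert polynomials.

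### Consequences

Taking $q=1$ shows that Klyachko's formula defines a ring homomorphism. Taking in addition $y_i=\lambda i+\mu$ in type $A_{\mathbb Z}$ gives the affine-linear genus of [GGK]. For general $q$, the choice $y_i=\lambda q^i+\mu$ in $\mathbb Q(q)[\lambda,\mu]$ satisfies (3) and gives the q-Klyachko genus used there.

In type $A_{\mathbb Z_+}$ we have $H=\mathbb Z[x_1,x_2,\dots]$ and $S_{r_i}=x_1+\dots+x_i$. So $\gamma(x_i)=y_i-y_{i-1}$, with $y_0=0$. Theorem 2 then becomes the identity of Nadeau and Tewari:

$$
S_w(y_1,\,y_2-y_1,\,y_3-y_2,\dots)=\frac1{[\ell(w)]!}\sum_{a\in RW(w)}q^{\operatorname{comaj}(a)}y_a.
$$

Its case $y_i=[i]$ is the q-Macdonald identity of [FS].

Finally we deduce the rectification theorem, by the same counting step as in [GGK]. Work in type $A_{\mathbb Z}$ and write $S_\pi S_\rho=\sum_\sigma c_{\pi\rho}^\sigma S_\sigma$. The Schubert structure constants $c_{\pi\rho}^\sigma$ are nonnegative integers.

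A *barred word* for $w$ is a reduced word for $w$ with some of its letters barred. Its *statistic* is its comaj plus the sum of its barred letters. The statistic of a shuffle of barred words $P,Q$ is the sum of their statistics, plus the number of pairs in which a letter of $Q$ precedes a letter of $P$.

**Corollary 3** ([GGK, Theorem 8]). *There is a map*

$$
\{\text{shuffles of a barred word for }\pi\text{ with one for }\rho\}\longrightarrow\coprod_\sigma\{\text{barred words for }\sigma\}
$$

*that preserves the statistic and the number of bars, and whose fibre over each barred word for $\sigma$ has size $c_{\pi\rho}^\sigma$.*

**Proof.** Apply Theorem 2 with $R=\mathbb Q(q)[z]$ and $y_i=1+zq^i$. Then $B_w=[\ell(w)]!\,\gamma(S_w)$ enumerates the barred words for $w$, with $q$ marking the statistic and $z$ the number of bars. Multiplicativity gives

$$
\frac{[\ell(\pi)+\ell(\rho)]!}{[\ell(\pi)]!\,[\ell(\rho)]!}\,B_\pi B_\rho=\sum_\sigma c_{\pi\rho}^\sigma B_\sigma.
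$$

The q-binomial coefficient counts shuffle patterns by inversions, so the left side enumerates the source of the desired map. The right side enumerates $c_{\pi\rho}^\sigma$ copies of each barred word for each $\sigma$. For each monomial in $q$ and $z$, choose a bijection between the corresponding finite sets. Then forget which copy was used. ∎

Restricting to words without bars gives Nenashev's result [N, Proposition 3], which is [GGK, Theorem 6].
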